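\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Logic}{\mathbf{L}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[De Jongh's theorem for IZF via Heyting-valued models]
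{A short proof of de Jongh's theorem for IZF\\ via Heyting-valued models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Passmann's theorem that $\IZF$ has the de Jongh
property for all intermediate logics characterised by classes of finite trees.
The countermodels are ordinary Heyting-valued models over an algebra of
monotone functions from a tree to a Cohen algebra. Only the consistency of
$\ZF$ is assumed.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of de Jongh \cite{deJongh}, a propositional formula whose
arithmetical instances are all provable in Heyting Arithmetic already belongs
to intuitionistic propositional logic $\IPC$. Passmann \cite{Passmann}
established the counterpart for intuitionistic Zermelo-Fraenkel set theory:
\begin{center}
if $\IZF\vdash\varphi^\sigma$ for every substitution $\sigma$, then
$\IPC\vdash\varphi$.
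\end{center}
He derived it from the following more general result, which we prove here by
a simpler method.

\begin{maintheorem}[Theorem~\ref{thm:main}]
If an intermediate logic $\J$ is characterised by a class of finite trees,
then the propositional logic of $\IZF(\J)$ is exactly $\J$.
\end{maintheorem}

Passmann's proof has two halves. He builds a new kind of Kripke model, the
\emph{blended model}, whose end-nodes carry forcing extensions of a countable
transitive model, and verifies $\IZF$ in it. He then singles out each node by
combining information about the end-nodes above it with sentences that count
the subsets of $1$. We know of no other proof. Iemhoff and Passmann \cite{IP}
later adapted Smory\'nski's method of adding roots \cite{Smorynski} to set
theory, but applied it to theories with Replacement in place of Collection.

We simplify both halves. First, no new semantics is needed. We define a
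complete Heyting algebra $H$ in one line and use the usual Heyting-valued
model $V^H$. This also disposes of the countable transitive model. Second,
nothing has to be counted. Starting from an end-node, we walk down the tree by
repeatedly applying a single operation on sentences,
\[
  \Delta\alpha \;:=\; \forall x\,\forall y\,
  \bigl(x\in y\vee(x\in y\to\alpha)\bigr).
\]

Two ideas are taken over from Passmann \cite{PassmannMSc,Passmann}: to realise
every upset of a tree as the value of a sentence, and to tell the end-nodes
apart by the size of the continuum. The operation $\Delta$ is the
Cantor--Bendixson coderivative of Simmons \cite{Simmons}. It appears in
higher-order logic in the work of Esakia, Jibladze and Pataraia \cite{EJP}, and
was recently applied to the truth values of toposes by Kocsis \cite{Kocsis} and
Pitts \cite{Pitts}. Our contribution is the choice of $H$ and the use of
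$\Delta$ to define its upsets. The one substantial result that we quote without
proof is Cohen's theorem on the continuum, which \cite{Passmann} needs as well.

Section~\ref{sec:prelim} contains standard material only. The algebra $H$ is
constructed in Section~\ref{sec:algebras}, and the theorem is proved in
Section~\ref{sec:logic}. Section~\ref{sec:conclusions} closes with a question.

\section{Preliminaries}\label{sec:prelim}

We fix our conventions and recall three facts about Heyting-valued models.

\subsection{Notation and meta-theory}

We assume that $\ZF$ is consistent, as the theorem would be false otherwise
\cite{Friedman}. By G\"odel's theorem on $L$, there is then a model $V$ of
$\ZFC+\GCH$. It need not be well-founded. All algebras and names below are
formed inside $V$, while formulas, derivations and finite trees are standard.
We write $\varphi$ for propositional formulas and $\alpha$ for formulas of set
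theory.

The theory $\IZF$ is axiomatised over intuitionistic predicate logic with
equality by Extensionality, Empty Set, Pairing, Union, Power Set, Infinity, and
the full schemes of Separation, Collection and Set Induction.

\subsection{Kripke frames and the de Jongh property}

A \emph{finite tree} is a finite partial order $K$ with a least element, the
\emph{root}, in which the nodes below any given node form a chain. Its maximal
nodes are called \emph{end-nodes}. Every node $v$ other than the root has a
\emph{parent} $v^-$, determined by
\[
  t<v \iff t\le v^-.
\]
The upward closed subsets of $K$, or \emph{upsets}, form a Heyting algebra
$\Up(K)$, and Kripke semantics on $K$ is evaluation in this algebra. Thus
$\varphi$ is \emph{valid in $K$} if it has the value $K$ under every assignment
of upsets to its variables. A class $\mathcal K$ of finite trees
\emph{characterises} the logic of all formulas valid in every $K\in\mathcal K$.

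\begin{definition}
Let $\mathsf T$ be a set theory and $\J$ an intermediate logic. The theory
$\mathsf T(\J)$ extends $\mathsf T$ by the universal closures of all
substitution instances of theorems of $\J$. The \emph{propositional logic}
$\Logic(\mathsf T)$ consists of those $\varphi$ with
$\mathsf T\vdash\varphi^\sigma$ for every substitution $\sigma$ of sentences for
propositional variables. Following \cite{dJVV}, $\mathsf T$ has the
\emph{de Jongh property with respect to $\J$} if $\Logic(\mathsf T(\J))=\J$.
\end{definition}

\subsection{Heyting-valued models}

Let $A$ be a complete Heyting algebra. By recursion, an \emph{$A$-name} is a
set of pairs $(u,h)$ with $u$ an $A$-name and $h\in A$. The class of $A$-names
is $V^A$. The truth values $\val{\alpha}=\val{\alpha}^A\in A$ are given by
\begin{align*}
 \val{x\in y}&=\bigvee_{(u,h)\in y}h\wedge\val{x=u},\\
 \val{x=y}&=\bigwedge_{(u,h)\in x}(h\to\val{u\in y})\;\wedge
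            \bigwedge_{(u,h)\in y}(h\to\val{u\in x}),
\end{align*}
with the connectives interpreted in $A$, and the quantifiers as meets and joins
over $V^A$. (Names are often required to be functions. This makes no
difference, since pairs with the same first component can be merged by a join.)
Every $h\in A$ is the value of an atomic formula:
\begin{equation}\label{eq:atomic}
  h=\val{\emptyset\in\{(\emptyset,h)\}}.
\end{equation}

\begin{theorem}[Grayson \cite{Grayson}; see also \cite{Bell}]\label{thm:grayson}
For every complete Heyting algebra $A$, all consequences of $\IZF$ together
with sentences of value $1$ in $V^A$ have value $1$ in $V^A$.
\end{theorem}

The argument is the one familiar from Boolean-valued models. We include it for
completeness.

\begin{proof}
Evaluation in $A$ is sound for intuitionistic predicate logic, so it remains to
check the equality laws and the axioms. Equality is symmetric by definition,
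and reflexive by induction on rank. So is it transitive by induction: for
$(u,h)\in x$,
\[
 h\wedge\val{x=y}\wedge\val{y=z}\le
 \bigvee_{v\in\dom y}\;\bigvee_{(w,k)\in z}k\wedge\val{u=v}\wedge\val{v=w}
 \le\val{u\in z},
\]
and likewise with $x$ and $z$ exchanged. The clause for $\in$ now shows that
equals may be substituted on either side of $\in$, hence in all formulas.
Consequently
\[
 \val{\forall x\in a\;\alpha(x)}=\bigwedge_{(u,h)\in a}(h\to\val{\alpha(u)}).
\]
This gives Extensionality at once. It also gives Set Induction, since the value
of its premise is below each $\val{\alpha(a)}$ by induction on the rank of $a$.
Empty Set and Infinity are witnessed by $\emptyset$ and $\check\omega$, where
$\check x=\{(\check y,1)\mid y\in x\}$, and Separation by
$\{(u,h\wedge\val{\alpha(u)})\mid(u,h)\in a\}$.

Given Separation, the other axioms only ask for a large enough set, which we
take to be $S\times\{1\}$ for a set $S$ of names. For Pairing let $S=\{a,b\}$,
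and for Union let $S=\bigcup_{u\in\dom a}\dom u$. For Power Set let
$S=\mathcal P(\dom a\times A)$; this works because the name
$x'=\{(u,\val{u\in x})\mid u\in\dom a\}\in S$ satisfies
$\val{x\subseteq a}\le\val{x=x'}$. For Collection, choose $S$ such that, for
each $u\in\dom a$, every value $\val{\alpha(u,y)}$ is attained by some $y\in S$.
This is possible because $A$ is a set.
\end{proof}

\begin{proposition}[Folklore]\label{prop:transfer}
Let $\pi\colon A\to A'$ be a surjection of complete Heyting algebras preserving
implication and all meets and joins. Then
$\pi(\val{\alpha}^A)=\val{\alpha}^{A'}$ for every sentence $\alpha$.
\end{proposition}

\begin{proof}
Define $x^\pi=\{(u^\pi,\pi(h))\mid(u,h)\in x\}$ by recursion. By induction on
rank, every $A'$-name is of the form $x^\pi$. The equation
$\pi(\val{\alpha(\bar x)}^A)=\val{\alpha(\bar x^\pi)}^{A'}$ holds for atomic
formulas by induction on rank, since $\pi$ preserves all operations in their
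clauses. It extends to all formulas by induction, the quantifier steps using
that $x\mapsto x^\pi$ is onto.
\end{proof}

For an integer $i\ge1$, let $C_i$ be the complete Boolean algebra of regular
open subsets of the space $2^{\omega\times\omega_i}$, and let $\theta_i$ be the
sentence $2^{\aleph_0}=\aleph_i$. Since $\GCH$ holds in $V$, we have:

\begin{theorem}[Cohen; see {\cite[Chapter 2]{Bell}}]\label{thm:cohen}
The value $\val{\theta_i}^{C_j}$ is $1$ if $i=j$, and $0$ otherwise.
\end{theorem}

For $i\le n$, the projection
$2^{\omega\times\omega_n}\to2^{\omega\times\omega_i}$ is a continuous open
surjection, so taking preimages is injective and commutes with interior and
closure. In this way we regard $C_i$ as a complete subalgebra of $C_n$.

\section{Blended algebras}\label{sec:algebras}

In this section and the next, $K$ is a finite tree with end-nodes
$e_1,\dots,e_n$. We attach to it an algebra that takes over the role of
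Passmann's blended models.

\subsection{Constructing blended algebras}

\begin{definition}
The \emph{blended algebra} of $K$ is the set
\[
 H=\{h\colon K\to C_n\mid h\text{ is order-preserving and }
      h(e_i)\in C_i\text{ for all }i\},
\]
ordered pointwise.
\end{definition}

\begin{proposition}\label{prop:algebra}
$H$ is a complete Heyting algebra. Meets and joins are pointwise, and
\begin{equation}\label{eq:imp}
 (g\to h)(v)=\bigwedge_{w\ge v}\bigl(\neg g(w)\vee h(w)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
As each $C_i$ is a complete subalgebra, $H$ is closed under pointwise meets and
joins. The right side of \eqref{eq:imp} increases with $v$, and at $e_i$ it is
$\neg g(e_i)\vee h(e_i)\in C_i$. So it defines an element of $H$. A function
$f\in H$ lies below this element if and only if $f(v)\wedge g(w)\le h(w)$ for
all $v\le w$. Since $f$ is order-preserving, this means $f\wedge g\le h$.
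\end{proof}

We identify each upset with its characteristic function. On such functions,
\eqref{eq:imp} is Kripke's clause for implication, so $\Up(K)$ is a Heyting
subalgebra of $H$. From now on, $\val{\alpha}$ stands for $\val{\alpha}^H$.

\subsection{Basic properties}

We need two observations: $H$ obeys the propositional laws of $K$, and at the
end-node $e_i$ the model $V^H$ agrees with $V^{C_i}$.

\begin{proposition}\label{prop:valid}
A propositional formula valid in $K$ has value $1$ under every assignment in
$H$.
\end{proposition}

\begin{proof}
Let $U$ be an ultrafilter on $C_n$. Since the meet in \eqref{eq:imp} is finite,
the map $h\mapsto\{v\mid h(v)\in U\}$ is a Heyting homomorphism $H\to\Up(K)$.
It therefore sends any value $h$ of a formula valid in $K$ to $K$. Hence each
$h(v)$ belongs to every ultrafilter, and so $h=1$.
\end{proof}

\begin{proposition}\label{prop:ends}
The value $\val{\theta_i}(e_j)$ is $1$ if $i=j$, and $0$ otherwise.
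\end{proposition}

\begin{proof}
The map $h\mapsto h(e_j)$ from $H$ to $C_j$ preserves all meets and joins, and
it preserves implication because $e_j$ is maximal. It is onto, since $b\in C_j$
is the image of the function that is $b$ at $e_j$ and $0$ elsewhere. Now apply
Proposition~\ref{prop:transfer} and Theorem~\ref{thm:cohen}.
\end{proof}

\subsection{An example}

The smallest branching tree shows why $\Up(K)$ has to be enlarged.

\begin{example}
Let $K$ consist of a root and two end-nodes. Exchanging the end-nodes is an
automorphism of $\Up(K)$, and by Proposition~\ref{prop:transfer} it fixes the
value of every sentence in $V^{\Up(K)}$. The only possible values are thus
$\emptyset$, $\{e_1,e_2\}$ and $K$, and every sentence satisfies
$\neg\alpha\vee\neg\neg\alpha$ there. In $V^H$, on the other hand,
Proposition~\ref{prop:ends} gives $\val{\CH}=\{e_1\}$ for the continuum
hypothesis $\CH=\theta_1$. So $\val{\neg\CH\vee\neg\neg\CH}=\{e_1,e_2\}\neq1$.
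\end{example}

\section{The propositional logic of blended algebras}\label{sec:logic}

We now show that every upset of $K$ is the value of a sentence, and deduce the
main theorem.

\subsection{Faithfulness}

For $v\in K$, consider the upset
\[
  N_v=\{t\in K\mid t\not\le v\}.
\]
We first define these upsets for the end-nodes, and then pass from a node to
its parent.

\begin{proposition}\label{prop:start}
For each $i\le n$, we have $\val{\neg\theta_i}=N_{e_i}$.
\end{proposition}

\begin{proof}
By \eqref{eq:imp}, $\val{\neg\theta_i}(t)=\bigwedge_{w\ge t}\neg\val{\theta_i}(w)$.
We use Proposition~\ref{prop:ends}. If $t\le e_i$, the term for $w=e_i$ is $0$.
Otherwise, every $w\ge t$ lies below some $e_j$ with $j\ne i$. Then
$\val{\theta_i}(w)\le\val{\theta_i}(e_j)=0$, so all terms are $1$.
\end{proof}

Recall that $\Delta\alpha$ is the sentence
$\forall x\,\forall y\,(x\in y\vee(x\in y\to\alpha))$.

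\begin{proposition}\label{prop:step}
Let $v$ be a node other than the root. If $\alpha$ is a sentence with
$\val{\alpha}=N_v$, then $\val{\Delta\alpha}=N_{v^-}$.
\end{proposition}

\begin{proof}
By \eqref{eq:atomic}, $\val{\Delta\alpha}=\bigwedge_{h\in H}(h\vee(h\to N_v))$.
Hence, by \eqref{eq:imp},
\[
 \val{\Delta\alpha}(t)=\bigwedge_{h\in H}
 \Bigl(h(t)\vee\bigwedge_{t\le w\le v}\neg h(w)\Bigr).
\]
If $t\not\le v$, the inner meet is empty and the value is $1$. If $t=v$, each
term is $h(v)\vee\neg h(v)=1$. If $t<v$, the term for the upset
$h=\{w\mid w\ge v\}$ is $0$. So $\val{\Delta\alpha}$ is the upset
$\{t\mid t\not<v\}$, which is $N_{v^-}$.
\end{proof}

\begin{theorem}\label{thm:faithful}
Every upset $X$ of $K$ equals $\val{\alpha}$ for some sentence $\alpha$.
\end{theorem}

\begin{proof}
Each node $v$ is reached from some end-node $e_i$ by passing to the parent $k$
times, for some $k\ge0$. By Propositions~\ref{prop:start} and~\ref{prop:step},
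$N_v=\val{\Delta^k\neg\theta_i}$. Since $X=\bigcap_{v\notin X}N_v$, a finite
conjunction of such sentences has the value $X$. (The empty conjunction is
$\bot\to\bot$.)
\end{proof}

\subsection{The de Jongh property for $\IZF$}

\begin{theorem}[Passmann \cite{Passmann}]\label{thm:main}
If an intermediate logic $\J$ is characterised by a class $\mathcal K$ of finite
trees, then $\Logic(\IZF(\J))=\J$.
\end{theorem}

\begin{proof}
The inclusion $\J\subseteq\Logic(\IZF(\J))$ holds by definition. Suppose that
$\varphi\notin\J$. Choose $K\in\mathcal K$ and an assignment $p\mapsto X_p$ of
upsets under which $\varphi$ has a value $X\ne K$. Let $H$ be the blended
algebra of $K$.

Every theorem of $\J$ is valid in $K$. By Proposition~\ref{prop:valid}, its
substitution instances have value $1$ in $V^H$ for all values of their free
variables. By Theorem~\ref{thm:grayson}, so does every theorem of $\IZF(\J)$.

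Using Theorem~\ref{thm:faithful}, pick sentences $\sigma(p)$ with
$\val{\sigma(p)}=X_p$. As $\Up(K)$ is a Heyting subalgebra of $H$, we get
$\val{\varphi^\sigma}=X\ne1$. Therefore $\IZF(\J)\nvdash\varphi^\sigma$.
\end{proof}

The class of all finite trees characterises $\IPC$ \cite{TvD}, and
unprovability passes to subtheories. We thus recover the remaining conclusions
of \cite{Passmann}.

\begin{corollary}
Every subtheory $\mathsf T$ of $\IZF$, for instance $\CZF$, has the de Jongh
property with respect to all logics characterised by classes of finite trees.
In particular, $\Logic(\mathsf T)=\IPC$. \qed
\end{corollary}

\section{Conclusions}\label{sec:conclusions}

Heyting-valued models suffice for the de Jongh property of $\IZF$ with respect
to finite trees, and the substitutions can be assembled from the sentences
$\Delta^k(2^{\aleph_0}\neq\aleph_i)$ by conjunction alone. The constructions of
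Section~\ref{sec:algebras} work for every non-empty finite partial order. The
tree structure was needed only for the existence of parents in
Section~\ref{sec:logic}. In view of the conjecture in \cite{Passmann} that the
theorem holds for all intermediate logics, we ask how far the method reaches.

\begin{question}
For which intermediate logics $\J$ can every formula outside $\J$ be refuted,
by a substitution of sentences, in a Heyting-valued model of $\IZF(\J)$?
\end{question}

\end{document}
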